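\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1.~}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\T}[1]{\mathsf{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{TIGHTNESS, CLASS CHOICE,\\ AND FINITE AXIOMATIZABILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theory is \textit{tight} if no two distinct deductively closed extensions of it, in its own language, are bi-interpretable; \textit{solidity} is a stronger property. We prove that Kelley-Morse class theory $\T{KM}$, if consistent, is not tight, even with class choice for families of any one definable size. We also construct a finitely axiomatized sequential theory that is solid, and prove that no consistent theory of this kind defines a linear order of its universe. Nevertheless, every finite fragment of $\T{PA}$, $\T Z_2$, $\T{ZF}$ or $\T{KM}$ has a consistent finitely axiomatized tight extension in the same language.
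\end{abstract}

\section{Introduction}

Our point of departure is the following theorem, whose terms are explained in 1.4.

\hd{1.1.~Theorem} (Visser \cite{V1} for $\T{PA}$; Enayat \cite{E1,E2}) \textit{The theories $\T{PA}$, $\T Z_2$, $\T{ZF}$ and $\T{KM}+\T{CC}_{\T{set}}$ are solid, and hence neat and tight.}\medskip

Here $\T{CC}_{\T{set}}$ asserts, for all sets $a$, the class choice scheme
\[
\T{CC}_a:\qquad \forall i\in a\ \exists X\,\varphi(i,X)\ \rightarrow\ \exists Y\ \forall i\in a\ \varphi(i,(Y)_i).
\]
The main theorem of \cite{E1} made the claim for $\T{KM}$ alone. Gruza and \L e\l yk found a gap in its proof. The corrigendum \cite{E2} closes the gap by assuming $\T{CC}_{\T{set}}$, and leaves the solidity of $\T{KM}$ open. We show that the added hypothesis can be neither removed nor bounded.

\hd{1.2.~Theorem} \textit{Assume that $\T{KM}$ is consistent, and let $\mu$ be an infinite cardinal given by a definition in $\T{ZFC}$, such as $\aleph_0$ or $\beth_\omega$. There are two models of $\T{KM}+\T{CC}_\mu$, with the same sets, that are bi-interpretable but not elementarily equivalent. In particular, $\T{KM}$ is not tight, neat, or solid.}\medskip

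Failures of tightness were previously found for weak set theories by Freire and Hamkins \cite{FH} and by Glazer and Meadows \cite{GM}. They were found for fragments of the theories in 1.1 by Freire and Williams \cite{FW} and by Enayat and \L e\l yk \cite{EL}. The results on class theories all restrict comprehension. In the other direction, Gruza, Ko\l odziejczyk and \L e\l yk \cite{GKL} found solid proper subtheories of $\T{PA}$, $\T Z_2$ and $\T{ZF}$. By \cite{EL}, such subtheories need axioms of unbounded complexity. Enayat asked whether a consistent sequential theory can be both solid and finitely axiomatized \cite[Question 3.1]{E1}. Our second theorem answers this.

\hd{1.3.~Theorem}
\textbf{(a)} \textit{Every finitely axiomatized sequential theory is mutually interpretable with a finitely axiomatized sequential theory that is solid. One such solid theory is interpretable in $\T Q$.}

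\noindent\textbf{(b)} \textit{No consistent finitely axiomatized sequential theory that defines a linear order of its universe is neat, or solid.}

\noindent\textbf{(c)} \textit{Let $T$ be $\T{PA}$, $\T Z_2$, $\T{ZF}$ or $\T{KM}$. If $T$ is consistent, each finite fragment of $T$ has a consistent finitely axiomatized tight extension in the language of $T$.}\medskip

Theorem 1.2 is proved in Section 2, and Theorem 1.3, independently, in Sections 3 and 4.

\hd{1.4.~Definitions} Languages are finite. Several sorts are treated as one by taking their disjoint union. We include global choice in $\T{KM}$.

\smallskip\noindent\textbf{(a)} An interpretation may use tuples and, as in \cite{E2}, may translate equality by a definable equivalence relation. Interpretations have no parameters, except that $\C M\trianglerighteq_{\rm par}\C N$ means that $\C M$ interprets $\C N$ with parameters. The phrase \textit{$\C M$-definable} also allows parameters.

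\smallskip\noindent\textbf{(b)} $U$ is a \textit{retract} of $V$ if each interprets the other and the resulting self-interpretation of $U$ is, provably in $U$, definably isomorphic to the identity. If the same pair of interpretations also makes $V$ a retract of $U$, the theories are \textit{bi-interpretable}. The definitions for structures are analogous, again without parameters. Bi-interpretable structures have bi-interpretable complete theories and isomorphic automorphism groups.

\smallskip\noindent\textbf{(c)} Let $U,V$ range over deductively closed extensions of $T$ in its language. $T$ is \textit{tight} if bi-interpretability of $U$ and $V$ implies $U=V$. It is \textit{neat} if $V\subseteq U$ whenever $U$ is a retract of $V$. It is \textit{solid} if, for models $\C M\trianglerighteq_{\rm par}\C N\trianglerighteq_{\rm par}\C M^*$ of $T$, the existence of an $\C M$-definable isomorphism $\C M\to\C M^*$ implies that of an $\C M$-definable isomorphism $\C M\to\C N$. Solid theories are neat, and neat theories are tight. All three properties pass to extensions in the same language.

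\smallskip\noindent\textbf{(d)} $T$ is \textit{sequential} if it defines a relation $\in$ on its universe for which it proves the existence of an empty set and of a set $x\cup\{y\}$ for all $x,y$. Extensionality is not required. Such a theory interprets $\T Q$ and codes finite sequences of arbitrary objects; see \cite{V2}.

\section{Kelley-Morse Theory Is Not Tight}

We build two models, each containing generic classes that name all the objects of the other. Every object has many indistinguishable names, so names cannot be chosen uniformly. A composition argument in the style of Feferman and Vaught \cite{FV} then shows that neither model can use the other to define a new class. Symmetric constructions of models of $\T{KM}$ without class choice appear in \cite{GHJ,GHK}, the latter using club shooting. Shooting clubs through fat sets comes from \cite{AS}.

If $\T{KM}$ is consistent, there is a countable model $\C V$ of $\T{ZFC}^-+V=L$ with an inaccessible cardinal $\kappa$. Here $\T{ZFC}^-$ has Collection but not Power Set. This fact goes back to Marek and Mostowski; see \cite[Chapter 2]{W}. We do not assume that $\C V$ is well-founded. Until a generic filter is chosen we work inside $\C V$, with $\mu$ as defined in $V_\kappa=L_\kappa$.

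For subsets $X_i$ of $V_\kappa$, write $\langle X_i\rangle_{i<\nu}$ for $\{(i,a):i<\nu,\ a\in X_i\}$. A set $B\subseteq\kappa$ is \textit{fat} if, for every club $C$ and every $\nu<\kappa$, the set $B\cap C$ contains a closed set of order type $\nu+1$.

\hd{2.1.~Lemma} \textit{There is a function $d:\kappa\to V_\kappa$, definable in $(V_\kappa,\in)$ without parameters, such that $d^{-1}(a)$ is fat for every $a\in V_\kappa$.}

\hd{Proof} Since $L_\kappa$ is definably in bijection with $\kappa$, we may look for $d:\kappa\to\kappa$. Call $\delta$ \textit{regular in} $L_\beta$ if every unbounded subset of $\delta$ in $L_\beta$ has order type $\delta$. Suppose there is a largest limit ordinal $\beta\in(\delta,\kappa)$ such that $\delta$ is regular in $L_\beta$, and that $\beta=\delta\cdot\xi+\omega\cdot\eta$ with $\omega\cdot\eta<\delta$. Then put $d(\delta)=\eta$. Otherwise put $d(\delta)=0$.

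Fix $\eta<\kappa$, an infinite $\nu<\kappa$, and a club $C$. Choose $\theta=\kappa\cdot\xi+\omega\cdot\eta$ with $\kappa,C\in L_\theta$. Let $X_\delta$ be the definable hull of $\delta\cup\{\kappa,C\}$ in $L_\theta$, and let
\[
D=\{\delta<\kappa:\ \delta>\max(\omega\cdot\nu,\omega\cdot\eta)\text{ and }X_\delta\cap\kappa=\delta\}.
\]
This is a club of cardinals contained in $C$. Let $\delta$ be its $i$-th element, for a nonzero limit $i\le\omega\cdot\nu$. By condensation, $X_\delta$ collapses to a limit level $L_\beta$, with $\kappa$ and $C$ going to $\delta$ and $C\cap\delta$.

By elementarity, $\delta$ is regular in $L_\beta$, and $\beta$ leaves remainder $\omega\cdot\eta$ on division by $\delta$. For the latter, note that the remainder is the largest order type below $\delta$ of a final segment of $\beta$, and that ordinal addition is uniformly definable in limit levels of $L$. On the other hand, $D\cap\delta$ is definable from the satisfaction relation of $L_\beta$, so it belongs to $L_{\beta+\omega}$. It is unbounded in $\delta$ and has order type $i<\delta$. Hence $d(\delta)=\eta$. These ordinals $\delta$ form a closed set of order type $\nu+1$.\eop

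For $Z\subseteq V_\kappa$ put
\[
S(Z)=\{\delta<\kappa:\ \mathrm{cf}(\delta)>\mu\text{ and }d(\delta)=(\alpha,Z\cap V_\alpha)\text{ for some }\alpha<\delta\}.
\]
Whether $\delta\in S(Z)$ depends only on $Z\cap V_\delta$. The fat set $d^{-1}(\varnothing)$ misses every $S(Z)$.

\hd{2.2.~Definition} The class $O$ of \textit{objects} is generated as follows, where $s\in\{0,1\}$ is called the \textit{side} of the object.
\begin{itemize}
\item A \textit{leaf} is a pair $(s,\tau)$ with $\tau\subseteq V_\kappa$.
\item A \textit{node} is a triple $u=(s,(x_i)_{i<\mu},n)$. Its \textit{parents} $x_i$ are objects of either side, and its \textit{tag} $n$ is an ordinal below $\mu^+$.
\end{itemize}
Put $\pi(u)=x_0$ for such a node, and $\pi(x)=x$ for a leaf $x$. A \textit{support} is a set of at most $\mu$ objects that is closed under parents. Any $\mu$ objects lie in a support.

Given sets $C_u\subseteq\kappa$ for the nodes $u$, we define values $v(x)\subseteq V_\kappa$ and a structure $\C W$ on $O$ by simultaneous recursion. The relations of $\C W$ are the two sides, the class of leaves, the graph of $\pi$, and
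\[
y\mathrel\varepsilon x\iff y\text{ is a leaf of the same side as }x\text{, and }v(y)\in v(x).
\]
Let $\tp(x,y)$ be a natural number coding the atomic type of $(x,y,\pi x,\pi y)$ in $\C W$. For leaves, $v(s,\tau)=\tau$. For a node $u$ as above, $v(u)=\langle C_u,Z_u\rangle$, where
\[
Z_u=\begin{cases}\big\langle\{\tp(x_0,x_1)\},\ \langle v(x_i)\rangle_{i<\mu}\big\rangle&\text{if every $x_i$ has side $s$,}\\ \varnothing&\text{otherwise.}\end{cases}
\]
The recursion also makes sense on any support. Note that $\C W$ has no relation for reading tags.

\hd{2.3.~Definition} A \textit{condition} $p\in\mathbb P$ consists of a support $F^p$, two \textit{heights} $\delta_0,\delta_1\in(\mu,\kappa)$, and a closed set $c_u\subseteq\delta_s+1$ for each node $u\in F^p$ of side $s$. We require:
\begin{itemize}
\item if $(s,a)\in F^p$ is a leaf with $a\in V_\kappa$, then $a\in V_{\delta_s}$;
\item $c_u\cap S(Z^p_u)=\varnothing$, where $Z_u^p$ is computed by 2.2 from the sets $c_w$.
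\end{itemize}
We put $q\le p$ if $F^q\supseteq F^p$, the heights of $q$ are at least those of $p$, and $c^q_u\cap(\delta^p_s+1)=c^p_u$ for each node $u\in F^p$ of side $s$. For a support $F\subseteq F^p$, the restriction $p\res F$ keeps the heights of $p$.\medskip

Induction on objects gives the following \textit{locality} property. If the sets $c_u$ of a condition $p$ are changed only above the heights, then $\C W\res F^p$ is unchanged. So are $v(x)\cap V_{\delta_s}$ and $Z_u\cap V_{\delta_s}$ for $x,u\in F^p$ of side $s$. Thus we may raise heights, and may then add new objects, with $c_u=\varnothing$ for new nodes. Locality also gives:

\smallskip\noindent(1) Suppose the heights of $q$ are at least those of $p$, and $q$ agrees with $p$ on their common nodes up to the heights of $p$. Then $p$ and $q$ are compatible: add to $q$ the remaining objects of $p$, with their sets $c^p_u$.

\smallskip\noindent(2) Descending sequences of length at most $\mu$ have lower bounds. Take unions, and on a side where the heights do not stabilize, add their supremum to each $c_u$. This ordinal has cofinality at most $\mu$, so it lies in no $S(Z)$.\smallskip

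Now let $G\subseteq\mathbb P$ be a filter meeting every $\C V$-definable dense class, and put $C_u=\bigcup_{p\in G}c_u^p$. By locality, the conditions in $G$ determine $v(x)$, $Z_u$ and $\C W$ satisfying 2.2. Any sufficiently large element of $d^{-1}(\varnothing)$ may be put into, or kept out of, any $c_u$. By genericity, then, $C_u$ is a club disjoint from $S(Z_u)$, it is not in $\C V$, and distinct nodes have distinct clubs. Hence $v$ is injective on each side.

For atomic $\varphi$ in the language of $\C W$, let $p\Vdash\varphi(\bar x)$ mean that every $q\le p$ with $\bar x$ in $F^q$ makes $\varphi(\bar x)$ true. Extend this by the usual clauses for $\neg$, $\wedge$ and $\forall$. For each formula the forcing relation is definable in $\C V$, and the usual induction proves the truth lemma.

\hd{2.4.~Lemma} \textit{Let $F$ be a support, and let $\mathbb P_F$ be the set of conditions with support $F$.}

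\noindent\textbf{(a)} \textit{$G\cap\mathbb P_F$ is $\mathbb P_F$-generic over $\C V$.}

\noindent\textbf{(b)} \textit{If $F\subseteq F^p$, all nodes among $\bar x$ lie in $F$, and $p\Vdash\varphi(\bar x)$, then $p\res F\Vdash\varphi(\bar x)$.}

\hd{Proof} By (1), every extension of $p\res F$ in $\mathbb P_F$ is compatible with $p$. This gives (a).

For (b), suppose $q\le p\res F$ forces $\neg\varphi(\bar x)$. Take $\nu<\mu^+$ above all tags in $F^p\cup F^q$. Define a permutation $\sigma$ of $O$ by fixing the leaves and setting $\sigma(s,\vec x,n)=(s,\sigma\vec x,\rho_{s,\vec x}(n))$. Here $\rho_{s,\vec x}$ exchanges $n$ and $\nu+n$ whenever $(s,\vec x,n)\in F^p\setminus F$, and fixes all other tags. The map $\sigma$ induces an automorphism of $\mathbb P$ that respects the forcing relation. It fixes $F$ pointwise and moves the other nodes of $F^p$ out of $F^q$. So $\sigma p\Vdash\varphi(\bar x)$, while $\sigma p$ is compatible with $q$ by (1), a contradiction.\eop

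Below a fixed member of $G\cap\mathbb P_F$, the structure $\C W\res F$ is decided. The two sides then no longer interact, so this part of $\mathbb P_F$ is a product $\mathbb Q_0\times\mathbb Q_1$, with generic $G_0\times G_1$. Put $\C V^F_s=\C V[G_s]$. This is the extension of $\C V$ generated by the sequence of clubs $C_u$ for $u\in F$ of side $s$. Let
\[
\C A_s=\bigcup_F\{X\subseteq V_\kappa:X\in\C V^F_s\},\qquad \C M_s=(V_\kappa,\C A_s).
\]
The union is directed. Call $Z\in\C A_s$ \textit{marked} if some club in $\C A_s$ misses $S(Z)$. This property is definable in $\C M_s$ without parameters, by the same formula for both values of $s$.

\hd{2.5.~Lemma} \textbf{(a)} \textit{$\mathbb Q_s$ adds no sequences of ground model sets of length less than $\kappa$.}

\noindent\textbf{(b)} \textit{The marked classes of $\C M_s$ are exactly the $Z_u$, for nodes $u$ of side $s$.}

\hd{Proof} (a) Fix $q\in\mathbb Q_s$ and dense open sets $D_i$, $i<\nu<\kappa$. For club many $\delta$, each condition of height below $\delta$ has an extension of height below $\delta$ in each $D_i$. Choose a continuous increasing sequence $(\gamma_i)_{i\le\nu}$ of such ordinals, above the height of $q$, in the fat set $B=d^{-1}(\varnothing)$. Build a descending sequence of conditions $q_i\le q$ of height $\gamma_i$, with $q_{i+1}\in D_i$. At a limit $i$, take unions and add $\gamma_i$ to every $c_u$. This is allowed because $B$ misses every $S(Z_u)$. Then $q_\nu$ lies in all the $D_i$.

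(b) The club $C_u$ marks $Z_u$. Conversely, suppose $Z\in\C A_s$ differs from all these $Z_u$, and let $C\in\C A_s$ be a club. Take $F$ with $Z,C\in\C V^F_s$. By (a) there is $\alpha<\kappa$ such that $t=Z\cap V_\alpha$ differs from $Z_u\cap V_\alpha$ for every node $u\in F$ of side $s$, and $t\in\C V$. Below a member of $G_s$ of height above $\alpha$, the fat set $B=d^{-1}((\alpha,t))$ misses each of these $S(Z_u)$.

Below any such condition, repeat the construction in (a) with this $B$ and $\nu=\mu^+$. This time let $q_{i+1}$ force an ordinal between $\gamma_i$ and $\gamma_{i+1}$ into $C$; again it suffices to choose the $\gamma_i$ from a suitable club. The last condition forces $\gamma_\nu\in C$. Also $\gamma_\nu\in S(Z)$, as it lies in $B$, exceeds $\alpha$, and has cofinality $\mu^+$. By genericity, $C$ meets $S(Z)$.\eop

\hd{2.6.~Lemma} \textit{Each $\C M_s$ is bi-interpretable with $\C W$.}

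\hd{Proof} For $\tau\subseteq V_\kappa$ in $\C V$ and $x$ of side $s$, put
\[
\tau[x]=\{a:\ (\alpha,v(x)\cap V_\alpha,a)\in\tau\text{ for some }\alpha<\kappa\}\in\C A_s.
\]
Every $X\in\C A_s$ has this form. Indeed, suppose $X\in\C V^F_s$ has name $\dot X$. Take a node $x$ of side $s$ whose parents all have side $s$ and include the nodes of $F$ of that side. For limit $\alpha>\mu$, the set $v(x)\cap V_\alpha$ displays the corresponding sets $C_u\cap\alpha$ in fixed positions. Let $\tau$ consist of the triples $(\alpha,t,a)$, for such $\alpha$, where some $q\in\mathbb Q_s$ of height below $\alpha$ agrees with the sets displayed in $t$ and forces $a\in\dot X$. Then $X=\tau[x]$.

The relation $a\in\tau[x]$ is expressible in $\C W$ in terms of $(s,a)$, $(s,\tau)$ and $x$. So $\C W$ interprets $\C M_s$.

Conversely, by 2.5(b), $\C M_s$ defines the collection of classes $v(x)$ with $x$ of side $s$, and the function $(v(x),v(y))\mapsto\tp(x,y)$ on it. Let $v(x)$ represent the object $\pi x$. Every object of either side is represented. The number $\tp(x,y)$ decides equality and all other atomic relations of $\pi x$ and $\pi y$. So $\C M_s$ interprets $\C W$.

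It remains to define the two isomorphisms. In $\C W$, relate $y$ to $\tau[z]$ when $\tau[z]=v(x)$ for some $x$ of side $s$ with $\pi x=y$. This is definable from $\varepsilon$ and $\pi$. In $\C M_s$, note that $\tp(x,y)$ also decides whether $\pi x=y$. Hence $\C M_s$ can pass from a representative of an object $y$ of side $s$ to the class $v(y)$. It can therefore pass from representatives of $(s,\tau)$ and $z$ to the class $\tau[z]$.\eop

The next lemma is the heart of the argument.

\hd{2.7.~Lemma} \textit{If $X\subseteq V_\kappa$ and $\{(s,a):a\in X\}$ is $\C W$-definable, then $X\in\C A_s$.}

\hd{Proof} In $\C V$, let $\C H$ consist of the leaves, regarded as urelements, and the sets hereditarily of size at most $\mu$ built over them. Its relations are $\in$, the sides of the leaves, and $\varepsilon$ between leaves. No atomic relation links leaves of different sides.

Objects belong to $\C H$. So do conditions, if we write $\delta_s$ and $c_u$ as leaves of their own side. The clauses of 2.2 and 2.3 compare subsets of $V_\kappa$ only within one side; all that passes between the sides is the finite list of truth values in $\tp$. Hence $\mathbb P$, its order, and the forcing relation for each formula are definable in $\C H$ from the two sequences $((s,i))_{i\le\mu}$.

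For a sequence $\vec x$ of leaves of one side, of length less than $\mu^+$, let $t_0(\vec x)$ be its atomic diagram, with its length. Put
\[
t_{k+1}(\vec x)=\big(t_0(\vec x),\ \{t_k(\vec x\cat\vec y):\vec y\text{ is such a sequence, of the same side}\}\big).
\]
For each standard $k$, the function $t_k$ is definable in $\C V$, with values in $V_{\mu^++\omega}$.

\smallskip\noindent(3) Suppose $t_k(\vec x_s)=t_k(\vec y_s)$ for both sides $s$. Then the map $\vec x_0\vec x_1\mapsto\vec y_0\vec y_1$, lifted to the sets built over these leaves, preserves $\C H$-formulas of quantifier depth at most $k$.\smallskip

\noindent This follows by induction on $k$. A new element of $\C H$ involves at most $\mu$ leaves, and these can be matched on each side separately.

By symmetry assume $s=0$, and let $X=\{a:\C W\models\varphi((0,a),\bar x)\}$. Take a support $F$ containing $\bar x$, with its factors $\mathbb Q_0,\mathbb Q_1$. Write $R(q_0,q_1,a)$ for $(q_0,q_1)\Vdash\varphi((0,a),\bar x)$. By 2.4(b),
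\[
a\in X\iff \exists q_0\in G_0\ \exists q_1\in G_1\ R(q_0,q_1,a).
\]
Let $k$ be the quantifier depth of a definition in $\C H$ of forcing for $\varphi$. Let $\vec e$ list the leaves of side 1 occurring in $F$ or in the parameters of that definition. Using a fixed enumeration of $F$, regard each $q_1\in\mathbb Q_1$ as a sequence of leaves of side 1, and put $t(q_1)=t_k(\vec e\cat q_1)$. By (3), $R(q_0,q_1,a)$ depends on $q_1$ only through $t(q_1)$.

The set $E=\{t(q_1):q_1\in G_1\}$ is a subset of $V_{\mu^++\omega}$ in $\C V[G_1]$. By 2.5(a), $E\in\C V$. Therefore
\[
Y=\{(q_0,a):\ \exists q_1\in\mathbb Q_1\ (t(q_1)\in E\wedge R(q_0,q_1,a))\}
\]
is in $\C V$, and $X=\{a:\exists q_0\in G_0\ (q_0,a)\in Y\}$ is in $\C V[G_0]$.\eop

\hd{Proof of Theorem 1.2} Any finitely many classes of $\C M_s$ lie in one $\C V^F_s$, in which $\kappa$ is inaccessible and $V_\kappa$ is unchanged. So $\C M_s$ satisfies the axioms of $\T{KM}$ other than comprehension, with $<_L$ giving global choice. Full comprehension follows from 2.6 and 2.7.

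Suppose $\C M_s\models\forall i<\mu\,\exists X\,\varphi(i,X)$, and let $p\in G$ force the translation of this statement into $\C W$. By (2) and the global well-order of $\C V$, densely many $q\le p$ have a sequence $(\tau_i,x_i)_{i<\mu}\in\C V$ such that $q$ forces the translation of each $\varphi(i,\tau_i[x_i])$. Some such $q$ lies in $G$. If $F$ contains all the $x_i$, then $\langle\tau_i[x_i]\rangle_{i<\mu}\in\C V_s^F$. Thus $\T{CC}_\mu$ holds.

By 2.6, $\C M_0$ and $\C M_1$ are bi-interpretable. By 2.5(b), the sentence ``some marked class records a type $\tp(x,y)$ in which $x$ has side 0'' holds in $\C M_0$ and fails in $\C M_1$.\eop

\section{Finitely Axiomatized Solid Theories}

The proofs of Theorem 1.1 compare two models by induction. Here we compare them through their automorphism groups. We add to arithmetic a supply of indistinguishable atoms, whose permutations will determine the numbers.

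Let $\T S^1_2$ be Buss's finitely axiomatizable bounded arithmetic, which formalizes polynomial-time operations on coded sequences \cite{HP}. Write $\Lambda$ for the initial segment of lengths $|x|$. Elements of $\Lambda$ are written in unary inside codes. We use one consequence of the RSUV isomorphism \cite[Chapter VIII]{CN}: when numbers are identified with their sets of binary digits, a model of $\T S^1_2$ and the inclusion of $\Lambda$ into it are uniformly definable in $(\Lambda,+,\cdot,\le;\text{coded subsets of }\Lambda)$.

\hd{3.1.~Definition} A \textit{shift} is an injection $e:\Lambda\to\Lambda$ whose values are a coded sequence of numbers below some $m\in\Lambda$, followed by $m,m+1,\ldots$. The theory $\T{Ray}$ has sorts for numbers, atoms, rays and pairs, and the following finitely many axioms.
\begin{enumerate}
\item[(R1)] The numbers satisfy $\T S^1_2$.
\item[(R2)] Rays are injections from $\Lambda$ into the atoms, and are determined by their values. There is a ray, and each atom lies on a ray.
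\item[(R3)] If $r$ is a ray and $e$ a shift, then $r\circ e$ is a ray.
\item[(R4)] Any two rays have the form $q\circ e$, $q\circ e'$ for one ray $q$ and shifts $e,e'$.
\item[(R5)] For each ray $r$ and $n\in\Lambda$, some ray $q$ satisfies $q(n+i)=r(i)$ for all $i$.
\item[(R6)] The sort of pairs is the product of the rays and the numbers.
\end{enumerate}

Every model of $\T S^1_2$ uniformly interprets a model of $\T{Ray}$ with the same numbers. Take $\Lambda\cup-\Lambda$ as the atoms and the maps $i\mapsto e(i)-n$ as the rays.

The pairs make $\T{Ray}$ sequential. A \textit{description} is a code for $k$, $i$, $e$ or $(e,k)$, labelled with a sort. Over a ray $q$ it denotes the number $k$, the atom $q(i)$, the ray $q\circ e$, or the pair $(q\circ e,k)$. Let $x\in(q,k)$ mean that $k$ codes a sequence of descriptions, one of which denotes $x$ over $q$. Objects of other sorts are empty. To adjoin $y$ to $(q,k)$, use (R4) to write $q=q'\circ e$ with $y$ describable over $q'$. Then compose the old descriptions with $e$ and append one for $y$.

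A \textit{list} is a restriction $r\res n$ of a ray, and a set of atoms is \textit{small} if it is the range of a list. A permutation is \textit{small} if it acts on some list by a coded permutation of positions, and fixes all other atoms. Let $A_r$ be the set of atoms not on $r$. Let $\Gamma(\C M)$ be the group of all automorphisms of $\C M$ that fix every number. It acts faithfully on the atoms.

\hd{3.2.~Lemma} \textit{The following hold in every $\C M\models\T{Ray}$.}

\noindent\textbf{(a)} \textit{Small sets are closed under union and difference, and have sizes in $\Lambda$. Two of them have the same size iff a small permutation of their union takes one to the other. The small sets with at least two elements are exactly the sets of atoms moved by nontrivial small permutations.}

\noindent\textbf{(b)} \textit{The small permutations form a normal subgroup of $\Gamma(\C M)$, whose action is uniformly definable. If $g\in\Gamma(\C M)$ preserves a small set $X$, then $g\res X$, extended by the identity, is small.}

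\noindent\textbf{(c)} \textit{$A_r$ contains lists $s$ of every length, and $s\cat r$ is a ray for each list $s$ in $A_r$. Any finitely many rays have the form $(s\cat r)\circ e$ for one such $s$.}

\noindent\textbf{(d)} \textit{If $X$ is small, then $\ran(r)\setminus X$ is the range of a ray.}

\hd{Proof} By (R4), the finitely many rays and lists in each assertion lie on one ray $q$, where they become shifts and coded sequences. The assertions then reduce to sorting, deleting and composing entries, and (R3) turns the results back into rays and lists. In (b), if $s$ lists $X$ then so does $g\circ s$, so the two differ by a coded permutation. In (c), the lists exist by (R5). If $r=q\circ e$ and $u$ lists the complement of $\ran(e)$, then $u\cat e$ is an invertible shift and $q\circ(u\cat e)=(q\circ u)\cat r$.\eop

\hd{3.3.~Theorem} \textit{$\T{Ray}$ is solid.}

\hd{Proof} Let $\C M\trianglerighteq_{\rm par}\C N\trianglerighteq_{\rm par}\C M^*$ be models of $\T{Ray}$, and let $i_0:\C M\to\C M^*$ be an $\C M$-definable isomorphism. Any finite tuple is definable from one ray and some numbers. Choose a ray $r'$ of $\C N$ that accounts in this way for the parameters used in $\C N$. Choose a ray $r$ of $\C M$ that accounts for the parameters used in $\C M$, including those of $i_0$, and for representatives of $r'$ and of the parameters used in $\C N$.

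Let $\Gamma$ be the stabilizer of $r$ in $\Gamma(\C M)$, and $\Gamma'$ that of $r'$ in $\Gamma(\C N)$. We view $\Gamma'$ as a permutation group on $A'=A_{r'}^{\C N}$. The interpretations and $i_0$ induce homomorphisms $\phi:\Gamma\to\mathrm{Aut}(\C N)$ and $\psi:\Gamma'\to\mathrm{Aut}(\C M)$. By 3.2(c), each $x\in\C M$ is \textit{controlled} by a small $X\subseteq A'$, meaning that $\psi(h)x$ depends only on $h\res X$. The analogous statement holds for $\phi$.

\medskip\noindent(1) \textit{$\phi(\Gamma)\subseteq\Gamma'$, $\psi(\Gamma')\subseteq\Gamma(\C M)$, and $\psi\phi$ is the identity.}\smallskip

An automorphism of order two fixes all numbers, since they are linearly ordered. On any list $s$ in $A_r$, a given $g\in\Gamma$ agrees with a product of two involutions in $\Gamma$: exchange $s$ with a list $t$ disjoint from $s$ and $gs$, then exchange $t$ with $gs$. So $\phi(g)$ fixes every number of $\C N$. The same argument applies to $\psi$. Finally, $\psi\phi(g)=g$ because $g$ preserves $i_0$.

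\medskip\noindent(2) \textit{$\psi$ is injective.}\smallskip

Take distinct $a,c\in A_r$ and put $h=\phi((a\,c))$. Let $X$ control $a$. Replacing $X$ by $X\cup hX$, assume that $hX=X$. The small involution $h\res X$ consists of disjoint 2-cycles. Group them in pairs, and use $(x\,y)(z\,w)=(x\,z\,y\,w)^2$. This gives $h\res X=t\eta^2$, where $\eta$ is small and commutes with $h$, and $t$ is a transposition or the identity.

Since $\psi(\eta)$ commutes with $(a\,c)$, its square fixes $a$. Hence $\psi(t)a=c$, and $t$ is a transposition. If $t'$ is a transposition outside $X$, then $\psi(tt')a=c$. So $\ker\psi$ does not contain the group $\Alt(A')$ of even permutations that move only finitely many points, in the external sense. But $\Alt(A')$ is simple, normal in $\Gamma'$, and has trivial centralizer. So every nontrivial normal subgroup of $\Gamma'$ contains it.

\medskip\noindent(3) \textit{There are a set of atoms $\Omega\supseteq A_r$ and an $\C M$-definable bijection $\beta:A'\to\Omega$ with $\psi(h)\res\Omega=\beta h\beta^{-1}$ for all $h\in\Gamma'$.}\smallskip

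The group $H=\psi(\Gamma')$ contains all transpositions of $A_r$. The relation ``$a=c$ or $(a\,c)\in H$'' is an $H$-invariant equivalence relation. Let $\Omega$ be the class containing $A_r$. For $g\in H$ the set $gA_r=A_{gr}$ meets $A_r$, so $\Omega$ is $H$-invariant. Thus $\Alt(\Omega)$ is a simple normal subgroup of $H$. By (2) and its proof, its preimage is $\Alt(A')$.

An isomorphism between infinite alternating groups is induced by a bijection $\beta$ of the underlying sets \cite[Section 8.2]{DM}. Conjugating 3-cycles gives the required formula for every $h\in\Gamma'$. Finally, $\beta(b)$ is the only atom moved by $\psi(h)$ for all 3-cycles $h$ that move $b$. By 3.2(b), this defines $\beta$ in $\C M$.

\medskip\noindent(4) \textit{$\beta$ matches the small permutations, and hence the small subsets, of $A'$ and $\Omega$. Moreover, $\Omega=A_p$ for a ray $p$.}\smallskip

If $X$ controls an atom $a\in\Omega$, then $\beta^{-1}a\in X$; otherwise a transposition outside $X$ would move $a$. So preimages of small subsets of $\Omega$ are contained in small sets. Likewise, if $X_0$ controls $r$, then $\beta(A'\setminus X_0)\subseteq A_r$. Since $\phi(g)=\beta^{-1}g\beta$ for $g\in\Gamma$, the same argument shows that images of small subsets of $A'\setminus X_0$ are contained in small sets.

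Let $h\in\Gamma'$ be small. After conjugating in $\Gamma'$, we may assume that it fixes $X_0$ pointwise. Then $\psi(h)$ fixes $r$, and hence every atom outside $\Omega$. The atoms it moves lie in a small set, so it is small by 3.2(b).

Conversely, let $g$ be a small permutation that moves only atoms of $\Omega$. The preimages of these atoms lie in a small set, which some $h\in\Gamma'$ moves off $X_0$. Then $g_1=\psi(h)g\psi(h)^{-1}$ lies in $\Gamma$, and $\phi(g_1)$ is small by 3.2(b). So is its conjugate $\beta^{-1}g\beta$.

Lastly, $\Omega=A_r\cup\beta X_0$, so 3.2(d) provides $p$.

\medskip\noindent(5) \textit{$\beta$ extends to an $\C M$-definable isomorphism $\C N\to\C M$.}\smallskip

By (4) and 3.2(a), the rule $\lambda(|X|)=|\beta X|$ defines a bijection $\Lambda^{\C N}\to\Lambda^{\C M}$ that preserves order and addition.

Let $s'$ be a nonempty list in $A'$, and let $c'$ be its cyclic successor permutation. No nonempty proper small subset of $\ran(s')$ is invariant under $c'$. By (4), the same holds for $c=\beta c'\beta^{-1}$. So iterating $c$ from $\beta s'(0)$ gives a list $s$ of $\beta(\ran(s'))$. Now $\{s'(0),\ldots,s'(i)\}$ is the unique small $Z\subseteq\ran(s')$ that contains $s'(0)$ and $s'(i)$ and satisfies
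\[
c'(Z\setminus\{s'(i)\})=Z\setminus\{s'(0)\}.
\]
Hence $\beta$ takes it to the initial segment of $s$ ending at $\beta s'(i)$. Comparing sizes gives $\beta\circ s'=s\circ\lambda$. The same argument applies to $\beta^{-1}$.

It follows that $\lambda$ matches the coded subsets of $\Lambda^{\C N}$ and $\Lambda^{\C M}$, and respects their sizes. It preserves multiplication: for $m>0$, the number $mn$ is the maximum of the coded set with $n+1$ elements, least element 0, and all gaps equal to $m$. By RSUV, $\lambda$ extends to an $\C M$-definable isomorphism of the number sorts.

Extend $\beta$ to all atoms by $r'(i)\mapsto p(\lambda i)$. Then the ray $(s'\cat r')\circ e$ goes to the ray $(s\cat p)\circ\lambda e\lambda^{-1}$. By 3.2(c), this is a bijection between the rays, and it extends to the pairs.\eop

\hd{Proof of Theorem 1.3(a)} Every finitely axiomatized sequential theory is mutually interpretable with $\T S^1_2+\theta$, where $\theta$ expresses its consistency for proofs of suitably restricted complexity \cite{P,V2}. The latter theory is mutually interpretable with $\T{Ray}+\theta$, which is solid by 3.3. Also, $\T Q$ interprets $\T S^1_2$ \cite{HP}, and hence $\T{Ray}$.\eop

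\section{Ordered Theories}

A linear order excludes the involutions used above. We now show that it rules out solidity for finitely axiomatized sequential theories, while still allowing tightness.

\hd{4.1.~Definition} Let $\C A^+$ be the structure $\C A$ with added sorts for the standard model $\mathbb N$ and for finite sequences from $A$, with length and entry functions. Call $\C A$ \textit{rich} if it interprets $\C A^+$, with $\C A$ itself interpreted identically.\medskip

A rich $\C A$ is bi-interpretable with $\C A^+$, since $\C A^+$ can use finite sequences to match its numbers and sequences with the interpreted ones. A model of a sequential theory is rich if its standard numbers are definable without parameters.

We use the Ramsey theorem of Ne\v set\v ril--R\"odl \cite{NR} and Abramson--Harrington \cite{AH}. It concerns finite linearly ordered structures in a fixed finite relational language. For each $B$ and $n$ there is $C$ such that, for every 2-colouring of $C^n$, on some copy of $B$ the colour of a tuple depends only on its atomic type. This theorem was applied to models of $\T{PA}$ in \cite{AH}, and by Schmerl \cite{Sc} to realize automorphism groups. By taking a smaller hull we obtain a bi-interpretation.

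\hd{4.2.~Theorem} \textit{Let $\theta$ be a true arithmetical sentence, and let $\C A$ be a linearly ordered relational structure. Then $\C A^+$ is bi-interpretable with a model $\C K\not\equiv\mathbb N$ of $\theta$. A copy of $\C A$ is defined in $\C K$ by formulas depending only on $\theta$ and the language of $\C A$.}

\hd{Proof} Let $U=\T{PA}+\theta+\neg\mathrm{Con}(\T{PA}+\theta)$, and let $U^*$ be an arithmetically definable consistent completion of $U$. Fix $m\ge2$ with $\theta\in\Sigma_m$. Enumerate primitive recursively the $\Pi_m$ formulas $\pi_k(\bar x,y,z)$ for which $U$ proves that $\exists z\,\pi_k$ defines a total function $y=f_k(\bar x)$. Constants count as functions.

The $f_k$ are closed under composition. They include the primitive recursive functions, the least-witness functions for $\Pi_{m-1}$ formulas, and the functions giving the least pair $(y,z)$ that satisfies $\pi_k$. So a subset of a model of $U^*$ that is closed under all $f_k$ is a $\Sigma_m$-elementary substructure. It satisfies $\theta$ and $\neg\mathrm{Con}(\T{PA}+\theta)$. Using the $\Pi_m$ satisfaction predicate, it evaluates $f_k$ uniformly for standard $k$.

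In $U$, let $c$ be the least inconsistency proof for $\T{PA}+\theta$; it is nonstandard. The \textit{rank} of a coded ordered structure is the largest $n\le c$ such that it embeds all ordered structures of size at most $n$. Let $H_0$ be the least coded structure of rank $c$. Call a subset \textit{$k$-homogeneous} if, on it, the truth of $f_k(\bar x)=0$ depends only on the atomic type of $\bar x$. Let $H_{k+1}$ be the least $k$-homogeneous subset of $H_k$ of maximal rank. By the standard instances of the Ramsey theorem, $H_k$ has nonstandard rank for each standard $k$.

By compactness, some model of $U^*$ contains $\C A$ as a substructure of $\bigcap_{k\in\omega}H_k$. Let $\C K$ be the closure of $A$ under all the $f_k$.

\medskip\noindent(1) \textit{If $\bar a$ is from $A$ and $b=f_j(\bar a)\in\bigcap_{k\in\omega}H_k$, then $b$ occurs in $\bar a$.}\smallskip

Choose $k$ so that $f_k(\bar x,y)=0$ iff $y=f_j(\bar x)$. If $b$ does not occur in $\bar a$, we can duplicate $b$ in the finite structure on $\bar a,b$ and embed the result in $H_{k+1}$. This gives tuples $(\bar x,y)$ and $(\bar x,y')$ with $y\ne y'$, both of the atomic type of $(\bar a,b)$. Homogeneity yields $y=f_j(\bar x)=y'$, a contradiction.

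\medskip\noindent(2) \textit{$\C K$ defines $\omega$ and $\C A$.}\smallskip

A \textit{certificate of length $k$} records $c,H_0,\ldots,H_k$, together with a pair $(y,z)$ satisfying $\pi_j(\bar x,y,z)$ for each $j<k$ and each $\bar x$ from $H_0$. Each $H_{j+1}$ must be obtained from $H_j$ by the rule above, using the recorded values. This is a $\Pi_m$ property. For standard $k$ the least certificate is one of our constants, so it lies in $\C K$.

Suppose a certificate $w=f_i(\bar a)\in\C K$ has nonstandard length. The largest $j$ such that its entry $H_j$ has at least $j$ elements is nonstandard, and is primitive recursive in $w$. For each standard $n$, the $n$-th element of this $H_j$ is also primitive recursive in $w$, and lies in $\bigcap_{k\in\omega}H_k$. By (1), all these elements occur in $\bar a$, which is absurd. Thus $\omega$ is the set of lengths of certificates in $\C K$. By (1), $A=K\cap\bigcap_{k\in\omega}H_k$. This set is now definable, and its relations are read from $H_0$.\medskip

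By (2), $\C K$ interprets $\C A^+$. Conversely, let the pair $(k,\bar a)$ in $\C A^+$ represent $f_k(\bar a)$. An atomic statement about represented elements can be effectively put in the form $f_i(\bar b)=0$. By homogeneity, it holds iff $U^*$ asserts that $f_i$ vanishes at some tuple from $H_{i+1}$ with the atomic type of $\bar b$. Since $U^*$ is arithmetical, $\C A^+$ interprets $\C K$.

In $\C K$, the required isomorphism is evaluation of the $f_k$. In $\C A^+$, it sends elements, numbers and sequences to their representatives under the identity, constant and tuple-coding functions. Both are definable.\eop

The next proof uses a Rosser-style argument of the kind found in \cite{V2,EV}.

\hd{4.3.~Lemma} \textit{Every consistent finitely axiomatized sequential theory $T$ has a model that is interpretable in $\mathbb N$ and defines its standard numbers without parameters.}

\hd{Proof} Fix an interpretation of $\T Q$ in $T$. Let $\exists_n$ be the class of prenex formulas with $n$ alternating, possibly empty, quantifier blocks, the first existential. By sequentiality, for each $n$ there is a formula $\mathrm{Tr}$ with $T\vdash\chi\leftrightarrow\mathrm{Tr}(\ulcorner\chi\urcorner)$ for all $\exists_n$ sentences $\chi$ \cite{V2,EV}.

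For $e=\ulcorner\gamma(y)\urcorner$, let $\chi_e$ be a canonical prenex form of $\gamma(\underline e)$, with the numeral expressed by existential quantification. Let $R(p,e)$ represent ``$p$ is a $T$-refutation of $\chi_e$''. Choose $n$ so large that the axioms of $T$, the formulas interpreting $\T Q$ and $\le$, and $R$ all have $\exists_n$ forms. We arrange that $\chi_e$ is $\exists_n$ whenever $\gamma$ is. Let $\mathrm{st}(x)$ say that $x$ is a number and there are no $p,e,z\le x$ such that $R(p,e)$, $z$ codes $\chi_e$, this sentence is $\exists_n$, and $\mathrm{Tr}(z)$. In any model of $T$, the standard numbers satisfy $\mathrm{st}$.

Carry out a Henkin construction whose conditions are $\exists_n$ formulas $\psi(\bar c)$ consistent with $T$. Consider each $\exists_n$ formula in the constants in turn. Add it when this is consistent, with new witnesses for its initial quantifiers. In addition, treat each constant $c_i$ once, as follows. Given the current condition $\psi(\bar c)$, with $c_i$ among $\bar c$, let $e$ code an $\exists_n$ form of
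\[
\gamma(y):=\exists\bar x\,\big(\psi(\bar x)\wedge\exists p\le x_i\ R(p,y)\big),
\]
where $\le$ holds only between numbers. If $T+\chi_e$ is consistent, add $\exists p\le c_i\,R(p,\underline e)$.

In a model of $T$ and all the conditions, the constants form an $\exists_n$-elementary substructure $\C M$. So $\C M$ satisfies $T$ and the conditions. The construction is arithmetical, so $\mathbb N$ interprets $\C M$.

Suppose $c_i$ is a nonstandard number, and let $e$ be as at its stage. If $T$ refuted $\chi_e$, a standard refutation would lie below $c_i$ and make $\chi_e$ true in $\C M$, which is impossible. So the extra condition was added. Thus $\chi_e$ is true in $\C M$ and has a refutation below $c_i$, whence $\mathrm{st}(c_i)$ fails.\eop

\hd{Proof of Theorem 1.3(b)} Take $\C M\models T$ from 4.3. Let $\C I$ interpret $\C M$ in $\mathbb N$, and let $\C J$ define the standard numbers of $\C M$. The isomorphism $\mathbb N\to(\mathbb N^{\C I})^{\C J}$ is arithmetical. Let $\theta$ be the true sentence saying that $\C I$ gives a model of $T$ and that this definition gives such an isomorphism.

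Since $\C M$ is rich and linearly ordered, 4.2 makes it bi-interpretable with some $\C K\models\theta$, where $\C K\not\equiv\mathbb N$. By $\theta$, the structure $\C K$ is a retract of $\C N=\C K^{\C I}\models T$. Hence $\C M$ is a retract of $\C N$. But $\C M^{\C J}\cong\mathbb N$ and $\C N^{\C J}\cong\C K$. So $\mathrm{Th}(\C M)$ is a retract of a different complete extension of $T$.\eop

For an ordered field $F$, let $\ell(F)$ consist of $F$ and a second, ordered copy of $F$, the \textit{line}. The two are linked only by the map $(a,b,c)\mapsto(c-a)/(b-a)$, defined for $a<b$, from the line to the field. Up to isomorphism these structures are the models of one sentence $\T{Aff}$. It says that $F$ is an ordered field and that, for some $a<b$, these coordinates identify the line, its order and its ternary map with those of $F$.

\hd{4.4.~Lemma} \textit{Models of $\T{Aff}$ with isomorphic automorphism groups are isomorphic.}

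\hd{Proof} The group $G=\mathrm{Aut}(\ell(F))$ consists of the maps $x\mapsto a\sigma(x)+b$ with $a>0$ and $\sigma\in\mathrm{Aut}(F,<)$. The translations form a minimal normal subgroup $V$ that is its own centralizer. So $V$ is the least nontrivial normal subgroup.

We claim that the positive dilations form the largest abelian normal subgroup $D$ of $G/V$. Suppose $a\sigma$ lies in an abelian normal subgroup, and let $x>0$. Then $a\sigma$ commutes with its commutators with the dilations by $x$ and $x+1$. So $\sigma$ fixes $c=\sigma(x)/x$ and $c'=\sigma(x+1)/(x+1)$. Now $(c-c')x=c'-1$. Either $c=c'=1$, or $x=(c'-1)/(c-c')$. In both cases $\sigma(x)=x$, which proves the claim.

Finally, $D\cup\{0\}\cup-D$ is a subring of $\mathrm{End}(V)$ isomorphic to $F$, with positive cone $D$.\eop

\hd{Proof of Theorem 1.3(c)} Let $T_0$ be a finite fragment of $T$, which we may take to be sequential. We first find a model of $T_0$ bi-interpretable with $\mathbb N$, following an idea used in \cite{EL}. The theory $T$ has a model with a definable linear order in which every nonempty parametrically definable set has a least element. For $\T Z_2$, $\T{ZF}$ and $\T{KM}$ this comes from constructibility \cite[VII.4]{Si}, \cite[Chapter 2]{W}. These requirements form a recursive theory, so we may take the model to have an arithmetical elementary diagram.

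Close its least element under the least-witness functions for the subformulas of $T_0$ and of the order formula, and for their negations. The resulting substructure $\C M_0$ satisfies $T_0$, and defines these finitely many functions by the same formulas. By sequentiality it defines evaluation of closed terms in these functions, correctly for standard terms. A number $n$ is then standard iff some element is not the value of a term with code below $n$. So $\C M_0$ defines $\mathbb N$ and an isomorphism between itself and its arithmetical term presentation. Thus it is bi-interpretable with $\mathbb N$.

A single true sentence $\theta$ says that these formulas give a bi-interpretation with a model of $T_0$. Now $\ell(\mathbb Q)$ can be linearly ordered by putting the field before the line. It is also rich: $\mathbb N$ is definable in $\mathbb Q$ \cite{R}, and a finite sequence of points is given by two points and a code for its coordinates. By 4.2, $\ell(\mathbb Q)$ is bi-interpretable with a model of $\theta$, and hence with a model $\C M_1$ of $T_0$.

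Let $\sigma$ assert $T_0$, and that the formulas just obtained give a bi-interpretation with a model of $\T{Aff}$. Then $\C M_1\models\sigma$. If two models of $\sigma$ are bi-interpretable, their associated models of $\T{Aff}$ have isomorphic automorphism groups. By 4.4 those models are isomorphic, and so the two models of $\sigma$ are isomorphic. Hence bi-interpretable extensions of $\sigma$ have the same models, and $\sigma$ is tight.\eop

\section{Consequences and Questions}

The interpretations between the models of Theorem 1.2 translate equality by a nontrivial equivalence relation. This is unavoidable: as Gitman observed, the original proof of solidity of $\T{KM}$ is correct for identity-preserving interpretations \cite{E2}.

Question 3.2 of \cite{E1} asks for solid proper subtheories of $\T{PA}$, $\T Z_2$, $\T{ZF}$ or $\T{KM}$. They exist in the first three cases \cite{GKL}. By Theorem 1.2, if $\T{KM}$ is consistent then none of its subtheories is even tight.

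It is also asked in \cite{E1} whether every solid sequential theory proves full induction for some choice of numbers. The theory $\T{Ray}$ does not, since by Montague's theorem \cite{M} no consistent finitely axiomatized sequential theory does.

Parts (b) and (c) of Theorem 1.3 give, for every $n$, a single consistent arithmetical sentence that implies $\T I\Sigma_n$ and is tight but not neat. The subtheories of $\T{PA}$ that separate these properties in \cite{GKL} are not finitely axiomatizable. Our sentences contradict $\T{PA}$, because their models have nontrivial parametrically definable automorphisms.

We leave two questions open.

\hd{5.1.~Question} \textit{Does Theorem 1.2 extend to the higher-order versions of $\T{KM}$?}

\hd{5.2.~Question} \textit{Does every finite fragment of $\T{ZF}$ have a consistent finitely axiomatized solid extension in the language $\{\in\}$?}

\begin{thebibliography}{99}\small
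\bibitem{AS} U.~Abraham and S.~Shelah, \textit{Forcing closed unbounded sets}, J. Symbolic Logic 48 (1983).
\bibitem{AH} F.~Abramson and L.~Harrington, \textit{Models without indiscernibles}, J. Symbolic Logic 43 (1978).
\bibitem{CN} S.~Cook and P.~Nguyen, \textit{Logical Foundations of Proof Complexity}, Cambridge University Press, 2010.
\bibitem{DM} J.~Dixon and B.~Mortimer, \textit{Permutation Groups}, Springer, 1996.
\bibitem{E1} A.~Enayat, \textit{Variations on a Visserian theme}, in Liber Amicorum Alberti, College Publications, 2016; arXiv:1702.07093.
\bibitem{E2} A.~Enayat, \textit{Corrigendum \& Addendum to: Variations on a Visserian theme}, arXiv:2602.15081.
\bibitem{EL} A.~Enayat and M.~\L e\l yk, \textit{Categoricity-like properties in the first order realm}, J. Philosophy of Mathematics 1 (2024); corrigendum, arXiv:2603.06711.
\bibitem{EV} A.~Enayat and A.~Visser, \textit{Incompleteness of boundedly axiomatizable theories}, arXiv:2311.14025.
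\bibitem{FV} S.~Feferman and R.~Vaught, \textit{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959).
\bibitem{FH} A.~R.~Freire and J.~D.~Hamkins, \textit{Bi-interpretation in weak set theories}, arXiv:2001.05262.
\bibitem{FW} A.~R.~Freire and K.~J.~Williams, \textit{Non-tightness in class theory and second-order arithmetic}, arXiv:2212.04445.
\bibitem{GHJ} V.~Gitman, J.~D.~Hamkins and T.~Johnstone, \textit{Class choice and the surprising weakness of Kelley-Morse set theory}, arXiv:2601.23165.
\bibitem{GHK} V.~Gitman, J.~D.~Hamkins and A.~Karagila, \textit{Kelley-Morse set theory does not prove the class Fodor principle}, Fund. Math. 254 (2021).
\bibitem{GM} E.~Glazer and T.~Meadows, \textit{Loose inductive set theories}, arXiv:2610.41862.
\bibitem{GKL} P.~Gruza, L.~A.~Ko\l odziejczyk and M.~\L e\l yk, \textit{Tightness and solidity in fragments of Peano Arithmetic}, arXiv:2512.09120.
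\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \textit{Metamathematics of First-Order Arithmetic}, Springer, 1993.
\bibitem{M} R.~Montague, \textit{Semantical closure and non-finite axiomatizability I}, in Infinitistic Methods, Pergamon, 1961.
\bibitem{NR} J.~Ne\v set\v ril and V.~R\"odl, \textit{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977).
\bibitem{P} P.~Pudl\'ak, \textit{Cuts, consistency statements and interpretations}, J. Symbolic Logic 50 (1985).
\bibitem{R} J.~Robinson, \textit{Definability and decision problems in arithmetic}, J. Symbolic Logic 14 (1949).
\bibitem{Sc} J.~Schmerl, \textit{Automorphism groups of models of Peano arithmetic}, J. Symbolic Logic 67 (2002).
\bibitem{Si} S.~Simpson, \textit{Subsystems of Second Order Arithmetic}, Springer, 1999.
\bibitem{V1} A.~Visser, \textit{Categories of theories and interpretations}, in Logic in Tehran, Lecture Notes in Logic 26, 2006.
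\bibitem{V2} A.~Visser, \textit{The small-is-very-small principle}, arXiv:1805.01178.
\bibitem{W} K.~J.~Williams, \textit{The Structure of Models of Second-order Set Theories}, dissertation, 2018; arXiv:1804.09526.
\end{thebibliography}

\end{document}
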